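\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}

\title{On local symmetry and the geometric boundaries\\
of hyperbolic $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof, by a symmetry argument and without the
Atiyah--Patodi--Singer theorem, of Long and Reid's obstructions to
bounding a hyperbolic $4$--manifold.
\end{abstract}

\section{Introduction}

Topology puts no obstacle in the way of a closed oriented $3$--manifold
being a boundary, as Rohlin showed. Long and Reid \cite{LR} found that
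hyperbolic geometry does, whether one wants a hyperbolic $3$--manifold as a
totally geodesic boundary or, following Farrell and Zdravkovska \cite{FZ},
a flat $3$--manifold as the cross-section of a single cusp.

As in \cite{LR}, manifolds are oriented. On a closed Riemannian
$3$--manifold $M$, let $B$ be the self-adjoint elliptic operator on forms of
even degree given in degree $2p$ by $(-1)^p({*}d-d{*})$. The invariant
$\eta(M)$ is the value at $s=0$ of the meromorphic continuation of
\[
\eta(s)=\sum_{\lambda\ne0}\sgn(\lambda)\,|\lambda|^{-s},
\]
where $\lambda$ runs over the eigenvalues of $B$, with multiplicity. The
series converges absolutely for $\operatorname{Re}s>3$. Reversing the
orientation of $M$ changes only the sign of $\eta(M)$.

The purpose of this note is to give a simpler proof of the following.

\begin{theorem}[Long--Reid]\label{tg}
Let $M$ be the totally geodesic boundary of a compact hyperbolic
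$4$--manifold $W$. Then $\eta(M)$ is an integer.
\end{theorem}

The $\eta$--invariants of closed hyperbolic $3$--manifolds are dense in
$\RR$ \cite{MN}. Hence, as in \cite{LR}:

\begin{corollary}
Not every closed hyperbolic $3$--manifold is such a boundary.
\end{corollary}

The same proof covers cusps.

\begin{theorem}[Long--Reid]\label{flat}
Let $W$ be a complete hyperbolic $4$--manifold of finite volume with exactly
one cusp, and let $M$ be any flat manifold homeomorphic to the cross-section
of that cusp. Then $\eta(M)$ is an integer.
\end{theorem}

Two flat manifolds with nonintegral $\eta$--invariant are exhibited below,
so we also recover:

\begin{corollary}\label{noflat}
Not every closed flat $3$--manifold occurs in this way.
\end{corollary}

Long and Reid start from the Atiyah--Patodi--Singer signature formula
\cite{APS}, extended by a boundary correction to metrics which are not
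products \cite{Gil}. They dispose of the interior term by the conformal
invariance of the Pontryagin form, and of the correction by a separate
argument in each case. Dai \cite{Dai} unified the two cases as umbilic
boundaries of conformally flat manifolds, and Moroianu \cite{Mor} removed
the umbilicity. Both use the same three ingredients: the index theorem, the
correction term and conformal invariance.

The proof given here uses none of the three, and involves no curvature
tensor or characteristic class. We make the end of $W$ cylindrical in such a
way that every point is still fixed by a local isometry which reverses
orientation. This symmetry cancels the local term in a trace formula exactly,
with no limit to take, so the heat kernel asymptotics and the local index
theorem which lie behind \cite{APS} are not needed. What is left is an
integral in one variable. For a reader willing to quote \cite{APS}, the
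symmetry alone finishes the proof; see Remark (1).

The techniques have well known sources. Deforming a collar to a product is
standard (see \cite{Dai}). That an orientation reversing symmetry kills
Pontryagin forms of top degree is folklore; see \cite{dK} for a recent
version. Obtaining $\eta$ as the trace of a commutator on a cylinder, with
weights to handle the zero modes, is the method of Melrose \cite{Mel}. The
closest argument to ours is the parametrix proof of the index theorem by
Hochs, Wang and Wang \cite{HWW}, which uses heat operators and a small time
limit. We use instead the finite propagation calculus of \cite{CGT} (see
also \cite{Roe}). The closing Mellin transform is modelled on \cite{APS}.
The contribution of this note is to see that the symmetry survives the
deformation, and that it reduces these methods to a short exact computation.

\section{Proofs}

Call a Riemannian manifold \emph{locally achiral} if, for some
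$\varepsilon\in(0,1)$, every ball of radius $\varepsilon$ has an orientation
reversing isometry which fixes its centre. Both theorems come from the
following one.

\begin{theorem}\label{mirror}
Let $X$ be an oriented Riemannian $4$--manifold which is the union of a
compact manifold with boundary $M$ and a Riemannian product
$[0,\infty)\times M$. If $X$ is locally achiral, then $\eta(M)\in\ZZ$.
\end{theorem}

Throughout, $\chi\colon\RR\to[0,1]$ is a smooth function with $\chi(t)=0$
for $t\le1$ and $\chi(t)=1$ for $t\ge2$.

\medskip\noindent
\textbf{Proof of Theorems \ref{tg} and \ref{flat}}\quad
In each case there is a hyperbolic manifold made of a compact piece and an
end $[0,\infty)\times M$ with metric $dt^2+f(t)^2h_0$. For a cusp this is $W$
itself, with $f=e^{-t}$. For a geodesic boundary it is $W$ with its collar
extended outwards, and $f=\cosh t$.

Let $h$ be the given metric on $M$. In the hyperbolic case $h=h_0$. In the
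flat case we identify $M$ with the cross-section affinely, using Bieberbach's
theorem that homeomorphic closed flat manifolds are affinely equivalent.
Either way, the point reflection $\sigma_p$ in any point $p$ of the universal
cover $\widetilde M=\mathbf H^3$ or $\RR^3$ preserves both $h_0$ and $h$. It
reverses orientation, since $3$ is odd.

Form $X$ by changing the metric on the end to
\[
dt^2+(1-\chi)f^2h_0+\chi h ,
\]
which is the product $dt^2+h$ for $t\ge2$. Take $\varepsilon$ less than
$1/2$ and less than the injectivity radius of $X$. An $\varepsilon$--ball
which misses $\{t\ge1\}$ is a hyperbolic ball, and has a reflection fixing its
centre. Any other lifts to a ball in $(0,\infty)\times\widetilde M$, centred
at $(t,p)$ say, and has the isometry $\mathrm{id}\times\sigma_p$. Thus $X$ is
locally achiral and Theorem \ref{mirror} applies.\qed

\medskip
For Theorem \ref{mirror} we recall two textbook facts.

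\smallskip
(a)\quad On a complete Riemannian manifold, $D=d+d^*$ is essentially
self-adjoint and waves travel at unit speed: $e^{irD}u$ is supported within
distance $|r|$ of the support of $u$, and depends only on $u$ and the metric
near that set \cite{Ch}. By elliptic regularity, a Schwartz function of $D$
has a smooth kernel.

\smallskip
(b)\quad If $A$ and $Q$ are bounded maps between two Hilbert spaces, and
$1-QA$ and $1-AQ$ are of trace class, then
\[
\Tr(1-QA)-\Tr(1-AQ)\in\ZZ .
\]
This is Calder\'on's formula. (The operator $A$ is Fredholm, and $Q$ differs
from its generalized inverse by an operator $T$ of trace class. Since
$\Tr TA=\Tr AT$, the left side is $\dim\ker A-\dim\operatorname{coker}A$.)
An operator with smooth compactly supported kernel is of trace class between
Sobolev spaces, and on any one of them its trace is the integral of the
pointwise trace over the diagonal.

\medskip\noindent
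\textbf{Proof of Theorem \ref{mirror}}\quad
We apply (b) to the signature operator.

\smallskip\noindent
\emph{The operator.}
For an oriented orthonormal coframe $e_0,\dots,e_3$, put
$c_i=e_i{\wedge}-\iota_{e_i}$, so that $D=\sum c_i\nabla_i$. The involution
$\tau=c_0c_1c_2c_3$ anticommutes with $D$ and changes sign with the
orientation. Let $\Lambda_\pm$ be its eigenbundles, and let $A$ be the part
of $D$ which maps sections of $\Lambda_+$ to sections of $\Lambda_-$.

On the cylinder $C=\RR\times M$ take $e_0=dt$, so that
$D=c_0\partial_t+D_M$. The involution $\omega=c_1c_2c_3$ commutes with $D_M$
and equals $(-1)^{q(q+1)/2}{*}$ on $q$--forms of $M$. Hence
$\mathcal B=-\omega D_M$ is $B$ on even forms, and is conjugate to $B$ by
$\omega$ on odd forms. On $\Lambda_+$ we have
$D_M=-\tau D_M=c_0\mathcal B$. Identifying $\Lambda^*M$ with $\Lambda_+$ by
$1+\tau$, and $\Lambda_+$ with $\Lambda_-$ by $c_0$, we get
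\[
A=\partial_t+\mathcal B,\qquad D^2=-\partial_t^2+\mathcal B^2,\qquad
\mathcal B\cong B\oplus B\qquad\text{on }C.
\]

Extend $t$ smoothly over $X$, and fix $\mu>0$ smaller than every nonzero
$|\lambda|$. On both $X$ and $C$ we regard $A$ as a map $H^1\to H^0$, where
$H^0=e^{\mu t}L^2$ and $H^1=\{u\in H^0:Du\in H^0\}$. On $C$ this map is
invertible, because separation of variables and the Fourier transform turn
$e^{-\mu t}Ae^{\mu t}$ into multiplication by $i\xi+\lambda+\mu$, which is
bounded away from zero. Write $A_C^{-1}$ for the inverse. On the
$\lambda$--eigenspace it is convolution with $e^{-\lambda t}1_{t>0}$ if
$\lambda\ge0$, and with $-e^{-\lambda t}1_{t<0}$ if $\lambda<0$.

\smallskip\noindent
\emph{The symmetry.}
Choose $a\in C_c^\infty(-1,1)$ with $\int a=1$, and put
$\varphi(x)=\int a(r)\cos(rx)\,dr$. This is an even Schwartz function with
$\varphi(0)=1$. For $0<\delta<\varepsilon$ define on $X$
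\[
R=\varphi(\delta D),\qquad
P=\int a(r)\int_0^{\delta r}\sin(vD)\,dv\,dr,
\qquad\text{so that}\quad DP=PD=1-R .
\]
These operators are bounded on $L^2$ and, by (a), move supports by at most
$\delta$. Cutting $X$ into slabs $j\le t<j+1$ shows that they are bounded on
$H^0$. It follows that $R$ preserves $H^1$ and that $P\colon H^0\to H^1$ is
bounded. By parity, $P$ exchanges $\Lambda_+$ and $\Lambda_-$, while $R$
splits as $R_+\oplus R_-$.

By (a), the value $R(x,x)$ of the kernel of $R$ is determined by the metric on
the $\varepsilon$--ball about $x$. So the orientation reversing isometry of
that ball acts on the forms at $x$ by a map which commutes with $R(x,x)$ and
anticommutes with $\tau$. Therefore
\begin{equation}\label{cancel}
\tr R_+(x,x)-\tr R_-(x,x)=\tr\bigl(\tau R(x,x)\bigr)=0
\qquad\text{for all }x\in X.
\end{equation}

\smallskip\noindent
\emph{The trace.}
On $C$, the analogues of $R_+$ and $R_-$ both equal
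$S=\varphi\bigl(\delta\sqrt{-\partial_t^2+\mathcal B^2}\,\bigr)$. Put
$G=A_C^{-1}S=SA_C^{-1}$, which has a smooth kernel by elliptic regularity.
Regard $\chi$ as a function supported in the end of $X$, and set
$Q=P+\chi G\chi$ on sections of $\Lambda_-$. Since $A\chi-\chi A=\chi'$,
\begin{align*}
1-QA&=(R_+-\chi S\chi)+\chi G\chi',\\
1-AQ&=(R_--\chi S\chi)-\chi'G\chi .
\end{align*}
The kernels of the bracketed terms are smooth. By (a) they vanish at $(x,y)$
if $x$ and $y$ are more than $\delta$ apart, or if both lie in $\{t\ge2\}$.
Thus they are compactly supported, and by \eqref{cancel} the two bracketed
terms have the same trace.

The other terms, $\chi A_C^{-1}(S\chi')$ and $(\chi'S)A_C^{-1}\chi$, are of
trace class because $S\chi'$ and $\chi'S$ have smooth compactly supported
kernels. By cyclicity their traces are unchanged if the factor $\chi$ is cut
off outside a neighbourhood of the support of $\chi'$, so these traces too
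are integrals over the diagonal. On the $\lambda$--eigenspace, $G$ is
convolution with a function $g_\lambda(t)$. Since $\int\chi\chi'\,dt=1/2$ and
$\mathcal B\cong B\oplus B$, each trace is $\sum_\lambda g_\lambda(0)$, summed
over the eigenvalues of $B$. Now (b) gives
\begin{equation}\label{integer}
\sum_\lambda 2g_\lambda(0)\in\ZZ .
\end{equation}

On the $\lambda$--eigenspace, $S$ is convolution with the even function
$k_\lambda$ whose Fourier transform is
$\varphi(\delta\sqrt{\xi^2+\lambda^2})$. Thus
$2g_0(0)=2\int_{-\infty}^0k_0=\varphi(0)=1$. For $\lambda\ne0$, discarding
the odd part of the integrand and putting $\xi=|\lambda|u$, we find
\[
2g_\lambda(0)=\frac1\pi\int_{\RR}
\frac{\varphi(\delta\sqrt{\xi^2+\lambda^2})}{\lambda+i\xi}\,d\xi
=\sgn(\lambda)F(\delta|\lambda|),\qquad
F(x)=\frac1\pi\int_{\RR}\frac{\varphi(x\sqrt{1+u^2})}{1+u^2}\,du .
\]
So \eqref{integer} says that
\[
\Theta(\delta)=\sum_{\lambda\ne0}\sgn(\lambda)F(\delta|\lambda|)
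\]
is an integer whenever $0<\delta<\varepsilon$.

\smallskip\noindent
\emph{The integer is $\eta(M)$.}
The function $F$ is continuous and rapidly decreasing at infinity. Also
$F(x)=1+O(x^{1/2})$, because $\varphi(y)=1+O(|y|^{1/2})$ on all of $\RR$.
Hence $\Theta$ is continuous on $(0,\infty)$ and rapidly decreasing at
infinity, and on $(0,\varepsilon)$ it is a constant $N\in\ZZ$. For
$\operatorname{Re}s>3$, termwise integration gives
\[
s\int_0^\infty\Theta(\delta)\,\delta^{s-1}\,d\delta
=\eta(s)\cdot s\int_0^\infty F(x)\,x^{s-1}\,dx .
\]
The left side is
$N\varepsilon^s+s\int_\varepsilon^\infty\Theta(\delta)\delta^{s-1}d\delta$,
and the factor multiplying $\eta(s)$ is
$1+s\int_0^\infty\bigl(F(x)-1_{x<1}\bigr)x^{s-1}dx$. Both are holomorphic for
$\operatorname{Re}s>-1/2$, and their values at $s=0$ are $N$ and $1$.
Therefore $\eta(M)=N$.\qed

\medskip\noindent
\textbf{Remarks}\quad
(1)\quad The proof does not identify the integer, and the theorems do not
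require it. For that one may quote \cite{APS}: a compact oriented Riemannian
$4$--manifold $V$ which is a product near its boundary has
$\sign(V)=\frac13\int_Vp_1-\eta(\partial V)$. The Pontryagin form $p_1$ is
preserved by local isometries, and an orientation reversing isometry fixing
$x$ acts as $-1$ on the $4$--forms at $x$. So $p_1=0$ on our manifold $X$, and
cutting off its cylinder gives Long and Reid's formula $\eta(M)=-\sign(W)$,
with $M$ oriented as the boundary. This route also needs no correction term,
no conformal invariance and no limit over horospheres.

\medskip
(2)\quad We never assumed $M$ connected. Thus for a finite volume hyperbolic
$4$--manifold with compact geodesic boundary and any number of cusps, the
$\eta$--invariants of the boundary components and the cusp cross-sections add
up to an integer. On the other hand, a general conformally flat metric has no
local isometries, and we do not claim the more general theorems of \cite{Dai}
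and \cite{Mor}.

\medskip\noindent
\textbf{Two flat examples}

\medskip\noindent
For Corollary \ref{noflat} we recover two values from Ouyang's formulae
\cite{Ou}, by the usual Fourier series method (compare \cite{Po}). Let $n=3$
or $6$, and let $M_n$ be the quotient of $\mathbf C\times\RR$ by the group
generated by the lattice $\ZZ[e^{2\pi i/3}]\subset\mathbf C$ and the screw
motion $(w,z)\mapsto(e^{2\pi i/n}w,\,z+2\pi/n)$.

The operator $B$ exchanges functions of mean zero with coexact $2$--forms,
so its spectrum on their sum is symmetric. Its other nonzero eigenvalues are
those of ${*}d$ on coexact $1$--forms. On the covering torus, each wave vector
$\kappa\ne0$ gives the two eigenvalues $\pm|\kappa|$. The screw motion
permutes the nonvertical wave vectors freely, so their contributions to
$\eta(s)$ cancel. The vertical ones give the forms $e^{imz}dw$, for
$m\in\ZZ\setminus\{0\}$, and their complex conjugates. These have eigenvalue
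$m$, and descend to $M_n$ exactly when $m\equiv-1\pmod n$. In terms of the
Hurwitz zeta function,
\[
\eta(s)=2n^{-s}\bigl(\zeta(s,1-1/n)-\zeta(s,1/n)\bigr).
\]
Since $\zeta(0,b)=\frac12-b$, we get $\eta(M_3)=-2/3$ and $\eta(M_6)=-4/3$.
Theorem \ref{flat} allows any flat metric on $M$, so the corollary follows
without knowing that $\eta$ is independent of that metric.

\medskip\noindent
\textbf{Higher dimensions}

\medskip\noindent
Theorems \ref{tg}, \ref{flat} and \ref{mirror} hold in every dimension $4k$,
with the same proofs. One takes $\tau=c_0\cdots c_{4k-1}$ and
$\omega=c_1\cdots c_{4k-1}$, which are again involutions, and replaces
$\operatorname{Re}s>3$ by $\operatorname{Re}s>4k-1$. The formula for $B$ still
gives the operator of \cite{APS}, up to an overall sign, and point reflections
of $\widetilde M$ still reverse orientation because $4k-1$ is odd.

\end{document}
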